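\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{hypothesis}[lemma]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Uad}{U_{\mathrm{ad}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\title{\textbf{Stability of Turing patterns and wave trains\\ under unbounded phase modulations}}
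\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study reaction-diffusion systems on the real line near families of spectrally stable periodic patterns. Perturbations need not be localized, phase modulations may be unbounded, and the local wavenumber need not converge at infinity. For Turing patterns, the wavenumber may vary slowly over any compact part of the stable band. We prove relaxation to a modulated pattern at the sharp rate $t^{-1/2}$, and we show that the nonlinear phase diffusion equation describes the solution with an error of optimal order, uniformly in space and time. For general wave trains, we prove stability with respect to all phase modulations with small Lipschitz constant. This answers a question of Alexopoulos and de Rijk on wavenumber offsets. The proofs combine a normal form for a local phase with a monotone Schr\"odinger eigenvalue, which takes the place of the maximum principle.
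\end{abstract}

\section{Introduction}

Periodic patterns in reaction-diffusion systems come in families. A pattern can be shifted, and it can be stretched until its wavenumber leaves a band of stable values. A pattern that forms in a large domain has no reason to pick the same member of the family everywhere. One would therefore like a stability theory which only assumes that the initial state resembles some stable pattern near each point.

We consider
\begin{equation}\label{e:rd}
u_t=Du_{xx}+f(u),\qquad x\in\R,\quad u\in\R^n,
\end{equation}
with $D$ a positive diagonal matrix and $f\in C^\infty$, near wave trains $U(kx-\omega(k)t;k)$. Turing patterns are the stationary, reflection symmetric wave trains. Formal expansions predict that $u\approx U(\theta;\theta_x)$, where
\begin{equation}\label{e:formal}
\theta_t=-\omega(\theta_x)+d(\theta_x)\theta_{xx}.
\end{equation}
In this equation the local wavenumber $\theta_x$ obeys a maximum principle, whatever the size of $\theta$. Approximations of this type have been justified on long but finite time intervals \cite{MS,Du,DSSS}.

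Results for infinite time began with localized perturbations; see \cite{Sch,JZ}. Scheel and Wu \cite{SW} proved that perturbations of a Turing pattern which are small in $L^1\cap L^\infty$ decay like $t^{-1/2}$ in $L^\infty$. Different phases at $\pm\infty$ were admitted in \cite{SSSU,JNRZ,IS}, and small bounded perturbations without any localization in \cite{HRS,dR}. The most general result known to us is due to Alexopoulos and de Rijk \cite{AR}. It covers data near $U(k_*x+\gamma_0(x);k_*)$ with $\|\gamma_0\|_{L^\infty}\le M$ and with $\|\gamma_0'\|_{L^\infty}$ below a threshold that depends on $M$. In all these results for \eqref{e:rd} the phase stays within a bounded distance of that of one wave train, and stability under offsets of the wavenumber is stated as an open question in \cite[Remark 1.1]{AR}. Such offsets have been treated for the real Ginzburg-Landau equation, using its gauge symmetry, for data that connect two patterns \cite{BK,GM}.

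The obstacle is already visible in the scalar model
\begin{equation}\label{e:toy}
p_t+pp_x=p_{xx}+p_{xxx},
\end{equation}
where $p$ stands for the wavenumber and $p_{xxx}$ for the terms neglected in \eqref{e:formal}. If the phase $\int p$ is bounded, one expects $p\sim t^{-1/2}$, and $p_{xxx}$ is irrelevant. If $p$ is only small in $L^\infty$, it does not decay and may contain shocks. The term $p_{xxx}$, which violates the maximum principle, then acts for all time.

We now state our assumptions.

\begin{hypothesis}[\textbf{existence}]\label{h:1}
There are an open interval $I\subset(0,\infty)$ and smooth functions $\omega(k)$ and $U(\xi;k)$, $k\in I$, such that $U$ has minimal period $2\pi$ in $\xi$ and
\[
k^2DU_{\xi\xi}+\omega U_\xi+f(U)=0 .
\]
\end{hypothesis}

The associated Bloch operators act on $2\pi$-periodic functions,
\[
B_k(\sigma)=k^2D(\partial_\xi+\rmi\sigma)^2+\omega(k)(\partial_\xi+\rmi\sigma)+f'(U(\xi;k)),\qquad |\sigma|\le\tfrac12 .
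\]

\begin{hypothesis}[\textbf{spectral stability}]\label{h:2}
For every $k\in I$:
\begin{enumerate}
\item[(i)] for $\sigma\ne0$, the spectrum of $B_k(\sigma)$ lies in $\{\re\lambda<0\}$;
\item[(ii)] the only spectrum of $B_k(0)$ in $\{\re\lambda\ge0\}$ is the algebraically simple eigenvalue $0$;
\item[(iii)] its continuation satisfies $\re\lambda(\sigma)=-k^2d(k)\sigma^2+\rmO(|\sigma|^3)$ with $d(k)>0$.
\end{enumerate}
\end{hypothesis}

\begin{hypothesis}[\textbf{Turing patterns}]\label{h:3}
We have $\omega\equiv0$, and $U$ is even in $\xi$.
\end{hypothesis}

\begin{remark}
These are the usual assumptions. A single wave train with properties (i)--(iii) belongs to a family as in Hypotheses \ref{h:1} and \ref{h:2}, by the implicit function theorem \cite[\S4]{DSSS}. For the even stationary patterns of \cite{SW}, the implicit function theorem applies in the space of even functions and also gives Hypothesis \ref{h:3}.
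\end{remark}

For Turing patterns, \eqref{e:formal} is the phase diffusion equation
\begin{equation}\label{e:pde}
\Theta_t=d(\Theta_x)\Theta_{xx},\qquad \Theta(\cdot,0)=\Theta_0 ;
\end{equation}
see Lemma \ref{l:pde} for its solvability. We write $\|\cdot\|$ for the supremum norm in $x\in\R$.

\begin{theorem}[\textbf{nonlinear stability of the band of Turing patterns}]\label{t:1}
Assume Hypotheses \ref{h:1}--\ref{h:3} and let $K\subset I$ be any compact interval. There are $C,\eps_0>0$ with the following property. Let $0<\eps\le\eps_0$, and let $\Theta_0\in C^2(\R)$ and $u_0\in L^\infty$ satisfy
\[
\Theta_0'(\R)\subset K,\qquad \|\Theta_0''\|\le\eps,\qquad \|u_0-U(\Theta_0;\Theta_0')\|\le\eps .
\]
Then the solution of \eqref{e:rd} with $u(0)=u_0$ is global, and with $\Theta$ from \eqref{e:pde},
\begin{equation}\label{e:t1a}
\|u(t)-U(\Theta(t);\Theta_x(t))\|\le C\eps\qquad\text{for all }t>0 .
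\end{equation}
Moreover, there is a smooth phase $\theta$ such that, for all $t\ge1$, $\|\theta(t)-\Theta(t)\|\le C\eps$ and
\begin{equation}\label{e:t1b}
\|u(t)-U(\theta(t);\theta_x(t))\|+\|\theta_{xx}(t)\|+\|\theta_x(t)-\Theta_x(t)\|\le \frac{C\eps}{\sqrt{1+\eps^2t}} .
\end{equation}
\end{theorem}

The interval $K$ need not be short. For instance, one may take $\Theta_0(x)=\eps^{-1}\Xi_0(\eps x)$ for any $\Xi_0\in C^2$ with $\Xi_0'\in K$ and $|\Xi_0''|\le1$.

\begin{corollary}[\textbf{diffusive mixing of wavenumbers}]\label{c:mix}
In Theorem \ref{t:1}, suppose that $\Theta_0(x)-k_\pm x$ is bounded on $\pm x\ge0$. There is a monotone profile $k_{\mathrm{s}}$, determined by its limits $k_{\mathrm s}(\pm\infty)=k_\pm$, such that
$\|\theta_x(t)-k_{\mathrm s}(\cdot/\sqrt t)\|=\rmO(t^{-1/2})$ as $t\to\infty$.
\end{corollary}

Our second theorem requires no symmetry and no condition on $\omega$.

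\begin{theorem}[\textbf{nonlinear stability of wave trains}]\label{t:2}
Assume Hypotheses \ref{h:1} and \ref{h:2} and let $k_*\in I$. There are $C,\eps_0>0$ with the following property. Let $0<\eps\le\eps_0$, and let a Lipschitz function $\Theta_0$ and $u_0\in L^\infty$ satisfy
\[
\|\Theta_0'-k_*\|\le\eps,\qquad \|u_0-U(\Theta_0;k_*)\|\le\eps .
\]
Then the solution of \eqref{e:rd} with $u(0)=u_0$ is global. There is a smooth phase $\theta$ with $\|\theta(1)+\omega(k_*)-\Theta_0\|\le C\eps$ such that, for all $t\ge1$,
\begin{align}
\|\theta_x(t)-k_*\|+\|\theta_t(t)+\omega(k_*)\|&\le C\eps,\label{e:t2a}\\
\|u(t)-U(\theta(t);\theta_x(t))\|+\|\theta_{xx}(t)\|&\le C\big(\eps t^{-1/2}+\eps^2\big).\label{e:t2b}
\end{align}
\end{theorem}

\begin{remark}
Constant phase shifts show that the order $\eps$ in \eqref{e:t1a} is optimal. They also show that the unmodulated decay in \cite{SW} cannot hold for our data; we do not rederive the faster rates that are known for localized data or bounded phases. If $k_-\ne k_+$, Corollary \ref{c:mix} gives $\|\theta_{xx}(t)\|\ge ct^{-1/2}$ for large $t$, so the rate in \eqref{e:t1b} is sharp. The term $\eps^2$ in \eqref{e:t2b} is the size of $\theta_{xx}$ in the weak viscous shocks constructed in \cite{DSSS} for $\omega''(k_*)\neq0$. We do not determine the long-time limit, such as a shock or a rarefaction wave, in the setting of Theorem \ref{t:2}.
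\end{remark}

The proofs have three ingredients. The first is a normal form. We read off a phase from the profile of $u$ in a bounded window and correct it so that it satisfies \eqref{e:formal} up to a derivative and a nonlinear remainder. Extracting a local phase in order to expose a conservation law is the idea of \cite{SW}. Here the phase is a function on $\R$ rather than on a lattice, and there is no fixed reference pattern. The modulation ansatz itself follows \cite{DSSS,JNRZ}.

The second ingredient is a local estimate. After a fixed large time, the solution is much closer to a pattern with linearly varying wavenumber than it was to a periodic pattern. This is an improvement of flatness in the spirit of Avellaneda and Lin \cite{AL}, and it only uses the linearization at exact wave trains.

The third ingredient replaces the maximum principle. We show that the top of the spectrum of a Schr\"odinger operator $h^2\partial_{xx}+V$, with $V$ close to $(\theta_x-k_*)^2$, does not increase in time. This is an energy estimate whose weight is the square of the ground state. It is inspired by Perelman's monotone eigenvalue \cite{Pe} and by the adjoint method of Evans \cite{Ev}.

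Section \ref{s:nf} sets up the normal form. Section \ref{s:lin} contains the linear estimate, and Section \ref{s:loc} turns it into local estimates for \eqref{e:rd}. Theorems \ref{t:1} and \ref{t:2} are proved in Sections \ref{s:tur} and \ref{s:wt}. The appendix contains the computation of the normal form, spectral facts, and scalar parabolic estimates.

\paragraph{Notation.} We put $K=\{k_*\}$ in the case of Theorem \ref{t:2}. We fix compact intervals $K\subset K_1\subset K_2\subset I$, each in the interior of the next, and we fix $m=10$. Constants $C$ depend only on \eqref{e:rd} and these intervals; further dependence is shown by subscripts. The bracket $\langle a,b\rangle$ is the mean of $a\cdot b$ over one period. We fix a smooth probability density $\rho$ supported in $[-1,1]$ and set
\[
\rho_\ell(x)=\ell^{-1}\rho(x/\ell),\qquad \nu_T(x)=\frac1{2T}\rme^{-|x|/T},\qquad \zeta(t)=\frac{\eps}{\sqrt{1+\eps^2t}} .
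\]

\section{Normal form}\label{s:nf}

We want to attach to $u$ a phase that solves \eqref{e:formal} up to errors controlled by the local distance from $u$ to the family of patterns. We first describe modulated patterns, then define the phase and the distances, and finally state the equation.

\subsection{Modulated patterns: ansatz and residual}

Write $L=B_k(0)$, and let $\Uad(\xi;k)$ span the kernel of $L^*$, with $\langle\Uad,U_\xi\rangle=1$. Differentiation of the profile equation gives $LU_\xi=0$ and
\begin{equation}\label{e:Uk}
LU_k=-2kDU_{\xi\xi}-\omega'U_\xi .
\end{equation}
By Lemma \ref{l:spec}, there is a unique smooth periodic $W(\xi;k)$ with
\begin{equation}\label{e:W}
LW=dU_\xi-\omega'U_k-DU_\xi-2kDU_{\xi k},\qquad\langle\Uad,W\rangle=0 .
\end{equation}
For a smooth function $\theta(x,t)$, set
\[
k=\theta_x,\qquad q=\theta_{xx},\qquad r=\theta_t+\omega(k)-d(k)q,\qquad \cU[\theta]=U(\theta;k)+qW(\theta;k).
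\]
The chain rule gives, for bounded $q$,
\begin{multline}\label{e:res}
D\partial_{xx}\cU[\theta]+f(\cU[\theta])-\partial_t\cU[\theta]=-U_\xi r-U_kr_x-Wr_{xx}+F_0q^2+F_1q_x+F_2q_{xx}\\
+\rmO\big(|q|(q^2+|q_x|+|r|+|r_x|)\big).
\end{multline}
The terms of the form $b(\theta;k)q$ cancel by \eqref{e:W}. The coefficients, evaluated at $(\theta;k)$, are
\begin{align*}
F_0&=D(U_{kk}+W_\xi+2kW_{\xi k})+\tfrac12f''(U)[W,W]-dW_\xi-d'U_k+\omega'W_k+\omega''W,\\
F_1&=D(U_k+2kW_\xi)-dU_k+\omega'W,\qquad F_2=(D-d)W .
\end{align*}

Let $e_0=U_\xi$, $e_1=U_k$, $e_2=W$, and let $e_3$ be the periodic function from Lemma \ref{l:spec}. Given the phase $\theta^*=\xi_0+kx-\omega(k)t$ of a wave train, define
\[
E_j\varphi=\sum_{i=0}^je_i(\theta^*;k)\,\partial_x^i\varphi,\qquad j\le3 .
\]
Thus $E_2$ is the derivative of $\cU$ at $\theta^*$. Let $\cS(t)$ be the solution operator, from time $0$ to time $t$, of the linearized equation $w_t=Dw_{xx}+f'(\cU[\theta^*])w$. Linearizing \eqref{e:res} shows that, for polynomials $P$ of degree at most two in $x$,
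\begin{equation}\label{e:poly}
\cS(t)E_2P(0)=E_2P(t)\qquad\text{if }\ P_t=-\omega'(k)P_x+d(k)P_{xx}.
\end{equation}

\subsection{Phase decomposition: local phase and local distances}

\begin{lemma}\label{l:Pi}
After a rescaling of $x$, there is a smooth map $\Pi$ into $\R/2\pi\Z$, defined on an $L^2(-1,1)$-neighborhood of the wave trains with wavenumber in $K_2$, such that $\Pi(\cU[\vartheta])=\vartheta(0)$ for all polynomials $\vartheta$ of degree at most two with $\vartheta'(0)$ close to $K_2$ and $\vartheta''$ small.
\end{lemma}

\begin{proof}
Consider the map $(\vartheta(0)\bmod 2\pi,\vartheta'(0),\vartheta'')\mapsto\cU[\vartheta]$. At $\vartheta''=0$ its partial derivatives are $E_21$, $E_2x$ and $E_2(x^2/2)$. They grow exactly like $1$, $|x|$ and $x^2$, so they are linearly independent. By compactness they are independent on one fixed interval, which we rescale to $(-1,1)$.

The map is also injective on $\{\vartheta''=0\}$. Indeed, wave trains solve $Du''+(\omega/k)u'+f(u)=0$ and are not constant on any interval. Two of them that agree on $(-1,1)$ therefore have the same speed $\omega/k$, and so agree on $\R$. They then have the same minimal period and the same phase.

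Hence the map is an embedding near the compact set $\{\vartheta'(0)\in K_2,\ \vartheta''=0\}$. Let $\Pi$ be the first coordinate of the nearest-point projection onto its image.
\end{proof}

Let $\cP$ be the set of polynomials of degree at most two with $\vartheta'(0)\in K_2$ and $|\vartheta''|\le c_0$, where $c_0>0$ is small and fixed. For a bounded solution $u$ of \eqref{e:rd} and $t\ge1$, put $\dist(x,\vartheta)=\|u(x+\cdot,t)-\cU[\vartheta]\|_{C^m[-2,2]}$ and
\[
Z_1(x,t)=\min_{\vartheta\in\cP,\ \vartheta''=0}\dist(x,\vartheta),\qquad
Z_2(x,t)=\min_{\vartheta\in\cP}\big(\dist(x,\vartheta)+|\vartheta''|^2\big).
\]
Thus $Z_1$ is the local distance to periodic patterns, and $Z_2$ also allows a linearly varying wavenumber. All derivatives of $u$ are bounded for $t\ge1$, so both functions are Lipschitz.

If $Z_1\le\eps_1$ on a time interval, with $\eps_1$ small and fixed, we define $\theta$ as a real lift of
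\[
\theta(x,t)=\Pi(u(x+\cdot,t)),\qquad\text{and we set}\qquad v=u-\cU[\theta].
\]
From now on $k,q,r$ refer to this phase.

\begin{lemma}\label{l:local}
Suppose $Z_1\le\eps_1$. For $|y|\le1$ and $\vartheta\in\cP$,
\begin{gather}
|\partial_y^i(\theta(x+y)-\vartheta(y))|\le C\dist(x,\vartheta),\qquad i\le m,\label{e:la}\\
|q(x+y)|\le CZ_1(x),\qquad \big(|\partial_x^iv|+|\partial_x^iq_x|+|\partial_x^ir|\big)(x+y)\le CZ_2(x),\qquad i\le m-3,\label{e:lb}
\end{gather}
where \eqref{e:la} is understood modulo $2\pi$ for $i=0$. Moreover,
\begin{equation}\label{e:lc}
Z_2\le Z_1,\qquad Z_1^2\le CZ_2,\qquad Z_1\le C(|q|+Z_2).
\end{equation}
\end{lemma}

\begin{proof}
Since $\theta_t=\Pi'(u(x+\cdot))[Du_{xx}+f(u)]$, the functions $\theta,v,q,r$ at $x+y$, and their derivatives listed above, are smooth functions of the profile $u(x+\cdot)\in C^m[-2,2]$. We evaluate them at the profile $\cU[\vartheta]$.

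Translates of quadratic polynomials are quadratic, so $\theta(x+y)=\vartheta(y)$. Hence $v=0$, $q_x=0$ and $q=c:=\vartheta''$. To evaluate $r$, let $k_0=\vartheta'(0)$ and
\[
\vartheta^s(y)=\vartheta(y)+s\big(-\omega(k_0)-\omega'(k_0)cy+d(k_0)c\big).
\]
By \eqref{e:res}, $D\partial_{yy}\cU[\vartheta]+f(\cU[\vartheta])=\partial_s\cU[\vartheta^s]|_{s=0}+\rmO(c^2)$, together with $y$-derivatives. As $\Pi$ reproduces $\vartheta^s$, we obtain $\partial_x^ir=\rmO(c^2)$. The mean value theorem now gives \eqref{e:la} and \eqref{e:lb}.

The first inequality in \eqref{e:lc} is clear. If $\vartheta$ attains $Z_2$, dropping its quadratic term gives $Z_1\le Z_2+C|\vartheta''|$. The other two follow from $|\vartheta''|\le Z_2^{1/2}$ and $|\vartheta''|\le|q|+CZ_2$.
\end{proof}

\subsection{The phase equation}

We call $u$ \emph{admissible} on a time interval in $[1,\infty)$ if $Z_1\le\eps_1$ and $k\in K_1$ there.

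\begin{proposition}[\textbf{normal form}]\label{p:nf}
There is a smooth periodic function $\beta(\xi;k)$ such that, for admissible solutions, the corrected phase and wavenumber
\[
\psi=\theta+\Uad(\theta;k)\cdot v+\beta(\theta;k)q_x,\qquad \kappa=\psi_x,
\]
satisfy
\begin{equation}\label{e:nf}
\psi_t=-\omega(\kappa)+d(\kappa)\kappa_x+R_x+Q .
\end{equation}
Here $R$ and $Q$ are smooth with bounded derivatives, and pointwise
\begin{equation}\label{e:RQ}
|R|\le CZ_1,\qquad |R_x|\le CZ_2,\qquad |Q|\le CZ_1^2 .
\end{equation}
Under Hypothesis \ref{h:3} we have the stronger bounds
\begin{equation}\label{e:RQT}
|R|+|R_x|\le CZ_2,\qquad |Q|\le CZ_1Z_2 .
\end{equation}
\end{proposition}

The proof is a computation, given in Section \ref{ss:nf}. By Lemma \ref{l:local}, $\kappa\in K_2$ if $\eps_1$ is small, and
\begin{equation}\label{e:kap}
\sum_{i\le3}|\partial_x^i(\psi-\theta)|+|\kappa_{xx}|\le CZ_2,\qquad |\kappa_x|+|u-U(\theta;k)|\le CZ_1,\qquad Z_1\le C(|\kappa_x|+Z_2).
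\end{equation}

\section{Linear Fourier-Bloch estimates}\label{s:lin}

For the heat equation, an $L^2$-bound on $\partial_x^{j+1}\vartheta$ at time $0$ bounds $\partial_x^{j+2}\vartheta$ in $L^\infty$ by $T^{-3/4}$ at time $T$. The analogue for a wave train is as follows.

\begin{proposition}[\textbf{Fourier-Bloch estimate}]\label{p:lin}
Let $\theta^*$ have wavenumber $k\in K_2$. Let $j\in\{1,2\}$, $\vartheta\in C_c^\infty(\R)$, $g\in L^2(\R,\R^n)$, and $N=\|\partial_x^{j+1}\vartheta\|_{L^2}+\|g\|_{L^2}$. For every $T\ge1$ there is a smooth real function $\varphi$ with $\|\varphi\|_{C^3}\le C(\|\vartheta\|_{L^2}+N)$ and
\[
\|\cS(T)(E_j\vartheta+g)-E_{j+1}\varphi\|_{C^m(\R)}+\|\partial_x^{j+2}\varphi\|_{C^m(\R)}\le CT^{-3/4}N .
\]
Here $E_j$ is taken at time $0$ and $E_{j+1}$ at time $T$.
\end{proposition}

\begin{proof}
We use the coordinate $\xi=\theta^*$, so that $\partial_x=k\partial_\xi$ and $\cS(t)=\rme^{tL}$. The Bloch representation $h(\xi)=\int_{-1/2}^{1/2}\rme^{\rmi\sigma\xi}\check h(\sigma,\xi)\rmd\sigma$, with $\check h$ periodic in $\xi$, is an $L^2$-isometry up to a constant and turns $L$ into $B_k(\sigma)$; see \cite[XIII.16]{RS}. Write $\vartheta=\int_\R\rme^{\rmi\sigma\xi}\hat\vartheta(\sigma)\rmd\sigma$. With $\sigma_0$, $e(\sigma)$ and $\pi(\sigma)$ from Lemma \ref{l:spec}, define $h$ by
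\[
E_j\vartheta+g=\int_{|\sigma|\le\sigma_0}\rme^{\rmi\sigma\xi}e(\sigma)\hat\vartheta(\sigma)\rmd\sigma+h .
\]
The frequencies $|\sigma|>\sigma_0$ of $\vartheta$ contribute at most $CN$ to $\|h\|_{L^2}$. So do the others, because $e(\sigma)-\sum_{i\le j}(\rmi k\sigma)^ie_i=\rmO(|\sigma|^{j+1})$. Thus $\|h\|_{L^2}\le CN$. By Lemma \ref{l:spec},
\[
\cS(T)(E_j\vartheta+g)=\int_{|\sigma|\le\sigma_0}\rme^{\rmi\sigma\xi}e(\sigma)\hat\varphi(\sigma)\rmd\sigma+\rmO(\rme^{-\gamma T}N),\qquad \hat\varphi=\rme^{\lambda(\sigma)T}\big(\hat\vartheta+\pi(\sigma)\check h\big),
\]
with the error measured in $C^m$. Let $\varphi=\int_{|\sigma|\le\sigma_0}\rme^{\rmi\sigma\xi}\hat\varphi\rmd\sigma$. The Cauchy-Schwarz inequality gives the bound on $\|\varphi\|_{C^3}$ and
\[
\int_{|\sigma|\le\sigma_0}|\sigma|^{j+2}|\hat\varphi|\rmd\sigma\le CN\Big(\int_\R\sigma^2\rme^{-2\gamma\sigma^2T}\rmd\sigma\Big)^{1/2}\le CT^{-3/4}N .
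\]
This bounds $\partial_x^{j+2}\varphi$ in $C^m$. It also bounds the error made in replacing $e(\sigma)$ by its expansion of order $j+1$, which produces $E_{j+1}\varphi$. Finally, we take real parts.
\end{proof}

\section{Local estimates in physical space}\label{s:loc}

We now compare $u$, near a given point and for a bounded time, with the wave train that fits it there. For $\alpha\in\{1,2\}$ and $i\in\{0,m\}$, let
\[
|w|_{\alpha,i}=\sum_{l\le i}\sup_x\rme^{-\alpha|x|}|\partial_x^lw(x)| .
\]
Suppose $w_t=Dw_{xx}+A(x,t)w+F$ with $A$ bounded in $C^i$. Duhamel's formula for the heat kernel and Gronwall's inequality give
\begin{equation}\label{e:crude}
|w(t)|_{\alpha,i}\le C\rme^{Ct}\Big(|w(0)|_{\alpha,i}+\int_0^t|F(s)|_{\alpha,i}\rmd s\Big).
\end{equation}
If $F=0$ and $A$ is bounded in $C^m$, parabolic smoothing also gives
\begin{equation}\label{e:smooth}
|w(t)|_{\alpha,m}\le C\rme^{Ct}|w(0)|_{\alpha,0},\qquad t\ge\tfrac12 .
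\end{equation}
The difference of two bounded solutions of \eqref{e:rd} solves such an equation with $F=0$.

\begin{lemma}[\textbf{initial layer}]\label{l:init}
Let $k_0=\Theta_0'$ in the setting of Theorem \ref{t:1}, and $k_0=k_*$ in that of Theorem \ref{t:2}. For each $T\ge1$ and $\eps$ small depending on $T$, the solution exists on $[0,T]$ and satisfies $\|u(t)-U(\Theta_0-\omega(k_0)t;k_0)\|\le C_T\eps$. It is admissible on $[1,T]$, where, for a suitable lift $\theta$,
\[
\|Z_1\|+\|\theta-\Theta_0+\omega(k_0)t\|+\|k-k_0\|\le C_T\eps .
\]
\end{lemma}

\begin{proof}
Fix $x_0$, and let $u^*$ be the wave train with wavenumber $k_0(x_0)$ and phase $\Theta_0(x_0)$ at $(x_0,0)$. Then $|u_0-u^*(0)|\le C\eps(1+|x-x_0|^2)$. As long as $|u|\le1+\max_{k\in K_2}\|U\|$, estimate \eqref{e:crude}, centered at $x_0$, gives $|u-u^*|(x_0,t)\le C_T\eps$. Since $x_0$ is arbitrary, the bound on $u$ persists up to time $T$. Then $u$ is bounded in $C^m$ for $t\ge\frac12$, and \eqref{e:smooth} gives $\|u-u^*\|_{C^m[x_0-2,x_0+2]}\le C_T\eps$ for $1\le t\le T$. Now use \eqref{e:la}.
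\end{proof}

An admissible solution is uniformly bounded, so it can be continued. Moreover, $Z_1$, $k$ and $\kappa$ are continuous in time in the supremum norm. This justifies the continuity arguments in Sections \ref{s:tur} and \ref{s:wt}.

\begin{proposition}[\textbf{improvement of flatness}]\label{p:flat}
Let $T\ge1$ and let $u$ be admissible on $[t-T,t]$.
\begin{enumerate}
\item[(i)] For $s\in[t-T,t]$, we have $Z_1(t)^2\le C_T\,\nu_T*Z_1(s)^2$ pointwise.
\item[(ii)] Let $\delta>0$. If $T$ is large depending on $\delta$, and $Z_1$ is small depending on $\delta$ and $T$, then
\[
Z_2(t)^2\le\delta^2\,\nu_T*Z_1(t-T)^2\qquad\text{pointwise.}
\]
\item[(iii)] There is $\ell_0\geq1$ such that the following holds for $\ell\ge\ell_0$ and $\delta>0$. If $T$ is large depending on $\ell$ and $\delta$, and $Z_1$ is small depending on $\ell$, $\delta$ and $T$, then
\[
\|Z_2(t)\|\le C\|\rho_\ell*\kappa_{xx}(t)\|+\delta\|Z_2(t-T)\|+C_{T,\ell}\|Z_1(t-T)\|^2 .
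\]
\end{enumerate}
\end{proposition}

\begin{proof}
We estimate at $x=0$. We shift time so that the earlier time, $s$ or $t-T$, is $0$. Let $\theta^*$ be the phase of the wave train that has phase $\theta(0,0)$ at $(0,0)$ and wavenumber $k(0,0)$. Set
\[
w=u-\cU[\theta^*],\qquad \vartheta=(\theta-\theta^*)(\cdot,0),\qquad N_j^2=\int_\R\rme^{-|y|/T}Z_j(y,0)^2\rmd y=2T\,(\nu_T*Z_j^2)(0,0).
\]
We use Lemma \ref{l:local} together with $\min_{|z-y|\le1}Z_j(z,0)\le C\rme^{|y|/2}N_j$.

\emph{Step 1: linearization.} Since $\vartheta(0)=\vartheta'(0)=0$ and $\vartheta''=q$,
\begin{equation}\label{e:vth}
|\vartheta(y)|+|\vartheta'(y)|+|\vartheta''(y)|\le C(1+y^2)\rme^{|y|/2}N_1 .
\end{equation}
By \eqref{e:la}, the derivatives of $u$ at $y$ up to order $m$ differ by at most $C\rme^{|y|/2}N_1$ from those of the wave train with phase $\theta(y)$ and wavenumber $k(y)$ at that point. Hence $|w(0)|_{1,m}\le CN_1$. By \eqref{e:crude}, $|w(s)|_{1,m}\le C_TN_1$ for $0\le s\le T$, which proves (i).

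The nonlinear terms in the equation for $w$ are $\rmO(|w|_{1,m}^2)$ in the norm $|\cdot|_{2,m}$. Another application of \eqref{e:crude} gives $|w(T)-\cS(T)w(0)|_{2,m}\le C_TN_1^2$. By Taylor's theorem and \eqref{e:vth}, $w(0)=E_2\vartheta+v+n$ with $|n|_{2,0}\le CN_1^2$. Put $g=v+e_2\vartheta''$ if $j=1$, and $g=v$ if $j=2$. Using \eqref{e:smooth} for $n$, we find
\begin{equation}\label{e:step1}
|w(T)-\cS(T)(E_j\vartheta+g)|_{2,m}\le C_TN_1^2,\qquad |g(y)|+|\partial^{j+1}\vartheta(y)|\le C\min_{|z-y|\le1}Z_j(z,0).
\end{equation}

\emph{Step 2: the linear evolution.} Write $\vartheta=P+\tilde\vartheta$, where $P$ is the Taylor polynomial of degree $j$ at $0$. Thus $P=0$ if $j=1$, and $P=q(0,0)y^2/2$ if $j=2$. The evolution of $E_jP$ is given by \eqref{e:poly}.

Let $\chi(y)=\chi_0(y/(MT))$, where $\chi_0$ is a smooth cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The function $w^{\mathrm{out}}=E_j((1-\chi)\tilde\vartheta)+(1-\chi)g$ vanishes for $|y|\le MT$ and is bounded by $C(1+|y|)^3\rme^{|y|/2}N_j$. By \eqref{e:smooth},
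\[
|\cS(T)w^{\mathrm{out}}|_{1,m}\le C\rme^{CT-MT/4}N_j\le C\rme^{-T}N_j
\]
for a large constant $M$, independent of $T$, which we now fix.

For the remaining part, recall that $\tilde\vartheta$ vanishes at $0$ with its first $j$ derivatives. Poincar\'e's inequality on $[-2MT,2MT]$ therefore gives
\[
\|\partial^{j+1}(\chi\tilde\vartheta)\|_{L^2}+\|\chi g\|_{L^2}\le CN_j,\qquad \|\chi\tilde\vartheta\|_{L^2}\le C_TN_j .
\]
Apply Proposition \ref{p:lin} to $E_j(\chi\tilde\vartheta)+\chi g$. Replace the resulting function by its Taylor polynomial of degree $j+1$ at $0$, and add the evolution of $P$ at time $T$. This yields a polynomial $\varphi$ of degree at most $j+1$, with coefficients $\rmO(C_TN_1)$, such that
\[
\|w(T)-E_{j+1}\varphi\|_{C^m[-\ell-2,\ell+2]}\le\mathrm{err}_j:=C_\ell T^{-3/4}N_j+C_{T,\ell}N_1^2 .
\]
Since $E_2$ is the derivative of $\cU$, after enlarging $C_{T,\ell}$ we have
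\begin{equation}\label{e:struct}
\|u(T)-\cU[\theta^*+\varphi]-c_3e_3(\theta^*)\|_{C^m[-\ell-2,\ell+2]}\le\mathrm{err}_j,\qquad c_3:=\varphi''' .
\end{equation}

\emph{Step 3: conclusion.} Take $j=1$ and $\ell=1$, so that $c_3=0$. For small $Z_1$, the polynomial $\theta^*(\cdot,T)+\varphi$ belongs to $\cP$. Hence
\[
Z_2(0,T)\le CT^{-3/4}N_1+C_TN_1^2\le\big(CT^{-1/4}+C_T\|Z_1(0)\|\big)\,(\nu_T*Z_1^2)^{1/2}(0,0),
\]
which is (ii).

Now take $j=2$. For $|z|\le\ell$, use the quadratic Taylor polynomial of $\theta^*(\cdot,T)+\varphi$ at $z$ as a competitor in $Z_2(z,T)$. By \eqref{e:struct}, \eqref{e:la} and \eqref{e:kap},
\[
Z_2(z,T)+|\psi(z,T)-\theta^*(z,T)-\varphi(z)-2\pi l|\le C(|c_3|+\mathrm{err}_2).
\]
Here $C$ is independent of $\ell$, and the integer $l$ is independent of $z$ by continuity. Convolution with $\rho_\ell'''$ gives
\[
|(\rho_\ell*\kappa_{xx})(0,T)-c_3|\le C\ell^{-3}(|c_3|+\mathrm{err}_2).
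\]
For $\ell\ge\ell_0$ we conclude that $Z_2(0,T)\le C\|\rho_\ell*\kappa_{xx}(T)\|+C\,\mathrm{err}_2$. Since $N_j\le\sqrt{2T}\|Z_j(0)\|$, this proves (iii).
\end{proof}

\section{Phase diffusion and nonlinear stability of Turing patterns}\label{s:tur}

In this section we assume Hypothesis \ref{h:3} and prove Theorem \ref{t:1}. We suppose that $u$ is admissible on $[1,t_1]$ and that, for a large constant $B$ to be chosen,
\begin{equation}\label{e:boot}
\|Z_1(t)\|\le B\zeta(t),\qquad 1\le t\le t_1 .
\end{equation}
We first show that $Z_2$ decays faster, then compare $\psi$ with $\Theta$, and finally improve \eqref{e:boot}. Throughout, $\eps$ is small depending on $B$. Note that $\zeta(t)\le\min(\eps,t^{-1/2})$ and $\zeta(t/2)\le\sqrt2\,\zeta(t)$.

\begin{lemma}\label{l:duh}
For $i\in\{0,1\}$, $\ell\ge1$ and $1\le t_0\le t\le t_1$, with $\tau=\ell^2+t-s$,
\[
\|\partial_x^i\rho_\ell*\kappa_x(t)\|\le \frac{C\|Z_1(t_0)\|}{(\ell^2+t-t_0)^{i/2}}+C\int_{t_0}^t\big(\tau^{-i/2}\|Z_1(s)\|+\tau^{-(3+i)/2}\big)\|Z_2(s)\|\rmd s .
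\]
\end{lemma}

\begin{proof}
Fix $x_0$ and put $a_0(s)=d(\kappa(x_0,s))$. Differentiating \eqref{e:nf} twice gives
\[
(\partial_t-a_0\partial_{xx})\kappa_x=\partial_x\big((d(\kappa)-a_0)\kappa_{xx}\big)+\partial_x\big(d'(\kappa)\kappa_x^2\big)+R_{xxx}+Q_{xx}.
\]
Let $\Gamma$ be the convolution of $\rho_\ell$ with the Gaussian kernel of $\partial_t-a_0\partial_{xx}$ from time $s$ to time $t$. Placing derivatives on the wider of the two factors, we see that
\[
\|\partial^l\Gamma\|_{L^1}\le C\tau^{-l/2},\qquad \|x\,\partial^l\Gamma\|_{L^1}\le C\tau^{(1-l)/2},\qquad l\le4 .
\]
By \eqref{e:lc} and \eqref{e:kap}, $|d(\kappa)-a_0|\le C\|Z_1\||x-x_0|$ and $|\partial_x(d'(\kappa)\kappa_x^2)|\le CZ_1Z_2$. Evaluate Duhamel's formula at $x_0$, moving the outer derivatives of the first, third and fourth terms onto $\Gamma$, and use \eqref{e:RQT} and $\tau\ge1$.
\end{proof}

\begin{lemma}\label{l:Z2}
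Under \eqref{e:boot}, we have $\|Z_2(t)\|\le C_B\,\zeta(t)t^{-1/2}$ on $[1,t_1]$.
\end{lemma}

\begin{proof}
Combine Proposition \ref{p:flat}(iii) with Lemma \ref{l:duh} for $i=1$ and $t_0=(1-\eta)t$, where $\eta\le\frac12$. For $t\ge2T+2$ we obtain
\[
\|Z_2(t)\|\le \frac{CB\zeta(t)}{\sqrt{\eta t}}+\big(CB\sqrt\eta+C\ell^{-2}+\delta\big)\sup_{[t/2,t]}\|Z_2\|+C_{T,\ell}B^2\zeta(t)^2 .
\]
Choose $\eta$, $\ell$ and $\delta$ so that the bracket is at most $\frac14$, and fix the corresponding $T$. The weight $\zeta(t)t^{-1/2}$ dominates $\zeta(t)^2$ and changes at most by a factor $2$ on $[t/2,t]$. For $t\le2T+2$ the claim follows from $Z_2\le Z_1$. Hence the supremum $X$ of $\|Z_2(t)\|/(\zeta(t)t^{-1/2})$ over $[1,t_1]$ satisfies $X\le C_B+\frac12X$.
\end{proof}

\begin{lemma}\label{l:comp}
Under \eqref{e:boot}, the difference $\phi=\psi-\Theta$ satisfies $\|\phi(t)\|\le C_B\eps$ and $\|\phi_x(t)\|\le C_B\zeta(t)$ on $[1,t_1]$.
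\end{lemma}

\begin{proof}
By Lemmas \ref{l:init} and \ref{l:pde}, $\|\phi(1)\|\le C\eps$. Subtracting \eqref{e:pde} from \eqref{e:nf} gives
\[
\phi_t=(a\phi_x)_x+R_x+Q,\qquad a=\int_0^1d(\Theta_x+s\phi_x)\rmd s .
\]
Here $\|a_x\|\le C_B\zeta\le C_Bt^{-1/2}$, so Lemma \ref{l:S} applies. By \eqref{e:RQT} and Lemma \ref{l:Z2},
\[
\|R\|+\|R_x\|\le C_B\zeta t^{-1/2},\qquad \|Q\|\le C_B\zeta^2t^{-1/2}.
\]
Therefore
\[
\|\phi(t)\|\le C\eps+C_B\int_1^t\Big(\frac{\eps}{\sqrt{(t-s)s}}+\frac{\zeta(s)^2}{\sqrt s}\Big)\rmd s\le C_B\eps .
\]
For $t\ge2$ we start Duhamel's formula at $t/2$ and find
\[
\|\phi_x(t)\|\le\frac{C_B\eps}{\sqrt t}+\frac{C_B\zeta(t)}{\sqrt t}\int_{t/2}^t\min\Big(\frac1{t-s},\frac1{\sqrt{t-s}}\Big)\rmd s+C_B\zeta(t)^2\le C_B\zeta(t).
\]
For $t\le2$ we use $\|\phi_x\|\le C(\|\phi\|+\|\phi_{xx}\|)\le C_B\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
Since $\Theta_x\in K$, Lemma \ref{l:comp} and \eqref{e:kap} keep $k$ within $C_B\eps$ of $K$, hence well inside $K_1$. It remains to improve \eqref{e:boot}.

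For $t\ge1/\eps$, compare $\kappa_x$ with a difference quotient of step $t^{1/4}$:
\[
\|\kappa_x\|\le\|\Theta_{xx}\|+2t^{-1/4}\|\phi_x\|+t^{1/4}\|\kappa_{xx}\|\le C\zeta+C_Bt^{-1/4}\zeta .
\]
By \eqref{e:kap} and Lemma \ref{l:Z2}, we get $\|Z_1(t)\|\le(C+C_B\eps^{1/4})\zeta(t)$.

For $t\le1/\eps$, we have $\zeta(t)\ge\eps/\sqrt2$. Use Lemma \ref{l:duh} with $i=0$ and $\ell=t_0=1$, together with Lemma \ref{l:Z2} and $\|\kappa_x-\rho_1*\kappa_x\|\le C\|Z_2\|$. This gives
\[
\|Z_1(t)\|\le C\eps+C_B\eps^{3/2}+C\sup_{[1,t]}\|Z_2\| .
\]
Given $\delta>0$, take $T$ from Proposition \ref{p:flat}(ii). Then $\|Z_2\|\le\delta B\eps$ after time $1+T$, and $\|Z_2\|\le C_T\eps$ before that time by Lemma \ref{l:init}. Hence
\[
\|Z_1(t)\|\le(C_T+C\delta B+C_B\eps^{1/2})\zeta(t).
\]

Choose $\delta$ with $C\delta\le\frac18$, then $B$ large, then $\eps$ small. In both time ranges we obtain $\|Z_1\|\le\frac12B\zeta$. By continuity, the solution is global, admissible, and satisfies \eqref{e:boot} for all $t\ge1$.

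The bounds on $\theta$ now follow from \eqref{e:lb}, \eqref{e:kap} and Lemma \ref{l:comp}. They imply \eqref{e:t1a} for $t\ge1$. For $t\le1$, use Lemma \ref{l:init} and the bound $\|\Theta(t)-\Theta_0\|_{C^1}\le C\eps$, which follows from Lemma \ref{l:pde} by interpolation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:mix}]
Let $\Theta^{\mathrm s}$ solve \eqref{e:pde} with datum $k_\pm x$ for $\pm x\ge0$. By scaling and uniqueness, $\Theta^{\mathrm s}=\sqrt t\,\Xi(x/\sqrt t)$. The profile $k_{\mathrm s}=\Xi'$ solves $(d(k_{\mathrm s})k_{\mathrm s}')'=-\frac y2k_{\mathrm s}'$, so it is monotone. Its limits are $k_\pm$, because $\Xi(y)-k_\pm y$ is bounded on $\pm y\geq0$.

The difference $\Theta-\Theta^{\mathrm s}$ is bounded at $t=1$ and solves $\phi_t=(a\phi_x)_x$ with $\|a_x\|\le Ct^{-1/2}$. By Lemma \ref{l:S} its derivative is $\rmO(t^{-1/2})$. Now use \eqref{e:t1b}.
\end{proof}

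\section{A monotone eigenvalue and nonlinear stability of wave trains}\label{s:wt}

When $\omega''\ne0$, we cannot expect $Z_1$ to decay, so the errors in \eqref{e:nf} need not be integrable in time. They have to be absorbed by dissipation. In the model \eqref{e:toy}, an energy estimate with a fixed weight $G$ fails because of the flux term $\int G_xp^3$. We let the solution choose the weight, as the square of the ground state of $h^2\partial_{xx}+p^2$. The eigenvalue equation then produces a second dissipative term, which controls both the flux and the third derivative.

Put $p=\kappa-k_*$ and $d_0=\min_{K_2}d$. The parameters are chosen in the following order: $\delta$ small, $T$ from Proposition \ref{p:flat}(ii), $M$ large, $\eps$ small. Set
\[
a=M^{2/3}\eps,\qquad h=M\eps,\qquad t_0=1+T .
\]
Suppose that $u$ is admissible on $[1,t_1]$, with $t_1\ge t_0$, and that
\begin{equation}\label{e:boot2}
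\|p(t)\|^2+\|Z_1(t)\|^2\le a^2,\qquad1\le t\le t_1 .
\end{equation}
Write $H=\nu_T*Z_1^2$ and $H^-(t)=H(t-T)$. By Proposition \ref{p:flat}(ii) and \eqref{e:kap}, for $t\ge t_0$,
\begin{equation}\label{e:slave}
Z_2^2\le\delta^2H^-,\qquad Z_1^2\le C_0(p_x^2+\delta^2H^-),
\end{equation}
with $C_0$ independent of the parameters. To compensate for the delay, let $\alpha=d_0/(3C_0)$ and define
\[
\cE(t)=\alpha\int_{t-T}^t\rme^{-(t-s)/T}H(s)\rmd s,\qquad V=p^2+\cE .
\]
Since $H_{xx}=(H-Z_1^2)/T^2$, the function $V$ is bounded in $C^2(\R)$. It is also $C^1$ in time with values in $L^\infty$.

\begin{proposition}[\textbf{spectral maximum principle}]\label{p:max}
Under \eqref{e:boot2}, for $t_0\le t\le t_1$ and all $\chi\in C_c^1(\R)$,
\[
\int_\R V(t)\chi^2\rmd x\le\|V(t_0)\|\int_\R\chi^2\rmd x+h^2\int_\R\chi_x^2\rmd x .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the weight.} We have $0\le V\le A:=(1+\alpha T)a^2$. Let $\chi_1$ be smooth, with $0\le\chi_1\le1$, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Put $V_l=V-2A\chi_1(x/l)$.

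The essential spectrum of $h^2\partial_{xx}+V_l$ lies in $(-\infty,-A]$. Test functions supported in $[-l,l]$ show that the top $\Lambda(t)$ of the spectrum is at least $-Ch^2/l^2$. For large $l$ it is therefore an isolated simple eigenvalue, with a positive, exponentially decaying eigenfunction $\Phi$. Normalize $G=\Phi^2$ to have integral one, and write $[y]=\int Gy\rmd x$. First-order perturbation theory gives $\Lambda'=[V_t]$.

The logarithmic derivative $g=G_x/G$ satisfies
\begin{equation}\label{e:ric}
g_x+\tfrac12g^2=\frac{2}{h^2}(\Lambda-V_l),\qquad\text{and hence}\qquad G\,\partial_xV_l=-\frac{h^2}2(Gg_x)_x .
\end{equation}
Let $\eta^2=12A/h^2=12(1+\alpha T)M^{-2/3}$. As $|\Lambda-V_l|\le3A$, we have $|g_x+\frac12g^2|\le\frac12\eta^2$. If $|g|$ exceeded $\eta$ somewhere, $g$ would blow up at a finite $x$, which is impossible since $\Phi>0$. Thus
\[
|g|\le\eta,\qquad |g_x|\le\eta^2,\qquad a/h\le\eta .
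\]
We take $M$ so large that $\eta\le1/(2T)$, and $\eps$ so small that $h\le\eta$. Then $|p|+|p_x|\le C\eta$, and $\nu_T*G\le2G$. Integration by parts gives $[g^4]=-3[g^2g_x]$, so that
\begin{equation}\label{e:g4}
[g^4]\le9[g_x^2].
\end{equation}

\emph{Step 2: the energy estimate.} Let $\mathcal Ay=(d(\kappa)y_x)_x-\omega'(\kappa)y_x$. By \eqref{e:nf},
\[
V_t=\mathcal A(p^2)-2d(\kappa)p_x^2+2pR_{xx}+2pQ_x+\cE_t .
\]
We split $p^2=V_l-\cE+2A\chi_1(x/l)$. By \eqref{e:ric},
\begin{align*}
[\mathcal AV_l]&=-[(dg+\omega')\partial_xV_l]=-\frac{h^2}2\big[g_x(dg+\omega')_x\big]\\
&=-\frac{h^2}2\big[dg_x^2+(d'g+\omega'')g_xp_x\big]\le-\frac{d_0h^2}4[g_x^2]+C\eta[Z_1^2].
\end{align*}
Moving all derivatives onto the weight, we find
\[
|[\mathcal A\cE]|=\Big|\int\cE\big((dG_x)_x+(\omega'G)_x\big)\rmd x\Big|\le C\eta[\cE].
\]
The cutoff term contributes at most $C/l$. Next, by \eqref{e:RQ}, \eqref{e:g4} and Young's inequality,
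\begin{align*}
2[pR_{xx}]&=-2[p_xR_x]+2[gp_xR]+2[(g_x+g^2)pR]\\
&\le d_0[p_x^2]+C[Z_2^2]+C\eta[Z_1^2]+\frac{d_0h^2}4[g_x^2]+C\frac{a^2}{h^2}[Z_1^2],\\
2[pQ_x]&=-2[(p_x+gp)Q]\le C\eta[Z_1^2].
\end{align*}
Finally, $\cE_t=\alpha H-\alpha\rme^{-1}H^--\cE/T$, and $[H]=\int(\nu_T*G)Z_1^2\rmd x\le2[Z_1^2]$. When we add these estimates, the terms $[g_x^2]$ cancel:
\[
\Lambda'\le-d_0[p_x^2]+(2\alpha+C\eta)[Z_1^2]+C[Z_2^2]-\frac\alpha\rme[H^-]-\Big(\frac1T-C\eta\Big)[\cE]+\frac Cl .
\]
Here $C$ is independent of $\delta$, $T$ and $M$. Take $M$ so large that $C\eta\le\min(\alpha,1/T)$. By \eqref{e:slave} and the choice of $\alpha$,
\[
\Lambda'\le\Big(C\delta^2-\frac\alpha\rme\Big)[H^-]+\frac Cl\le\frac Cl ,
\]
provided that $\delta$ was chosen small enough.

Thus $\Lambda(t)\le\|V(t_0)\|+C(t-t_0)/l$. For large $l$ we have $V_l=V$ on the support of $\chi$. The claim follows from the variational characterization of $\Lambda$ as $l\to\infty$.
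\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
By Lemma \ref{l:init}, $\|p\|^2+\|Z_1\|^2\le C_T\eps^2$ on $[1,t_0]$. In particular $\|V(t_0)\|\le C_T\eps^2$, with $C_T$ independent of $M$. Apply Proposition \ref{p:max} with $0\le\chi\le1$ equal to $1$ on $[x-M,x+M]$, supported in $[x-2M,x+2M]$, and satisfying $|\chi_x|\le2/M$. This gives
\[
\int_{x-1}^{x+1}(p^2+\cE)\rmd y\le C_TM\eps^2+Ch^2/M\le C_TM\eps^2 .
\]
Since $|\cE_x|\le\cE/T$, it follows that $\|\cE\|\le C_TM\eps^2$. Proposition \ref{p:flat}(i), averaged over $s$, gives $Z_1^2\le C_T\cE$. Also $p(x)^2\le C\int_{x-1}^{x+1}(p^2+Z_1^2)\rmd y$. Altogether,
\[
\|p\|^2+\|Z_1\|^2\le C_TM\eps^2\le\tfrac12M^{4/3}\eps^2=\tfrac12a^2
\]
for large $M$. By continuity, the solution is global, admissible, and satisfies \eqref{e:boot2} for all $t\ge1$. With \eqref{e:kap} and $\theta_t=-\omega(k)+d(k)q+r$, this proves \eqref{e:t2a}.

For \eqref{e:t2b}, differentiate \eqref{e:nf} twice and freeze the coefficients at $k_*$:
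\[
\big(\partial_t+\omega'(k_*)\partial_x-d(k_*)\partial_{xx}\big)p_x=\partial_x\big((\omega'(k_*)-\omega'(\kappa))p_x\big)+\partial_{xx}\big((d(\kappa)-d(k_*))p_x+Q\big)+R_{xxx}.
\]
Both large brackets on the right are $\rmO(\eps Z_1)$, and $R=\rmO(Z_1)$. The kernel bounds from the proof of Lemma \ref{l:duh} give, for $\ell\ge1$, $t\geq2$ and $0<\tau\le t/2$,
\[
\|\rho_\ell*p_x(t)\|\le C\eps\tau^{-1/2}+C\big(\eps\sqrt\tau+\ell^{-1}\big)\sup_{[t/2,t]}\|Z_1\| .
\]
By \eqref{e:kap}, $\|Z_1\|\le C\|\rho_\ell*p_x\|+C\ell\|Z_2\|$. Choose $\ell$ large and $\tau=\min(t/2,c\eps^{-2})$ with $c$ small. Apply Proposition \ref{p:flat}(ii) with a new $\delta'\ll1/\ell$ and the corresponding $T'$. For $t\ge2T'+2$ we obtain
\[
\|Z_1(t)\|\le C(\eps t^{-1/2}+\eps^2)+\tfrac12\sup_{[t/2,t]}\|Z_1\| .
\]
The weight $\eps t^{-1/2}+\eps^2$ changes at most by a factor $\sqrt2$ on $[t/2,t]$, and $\|Z_1\|\le C\eps$ at earlier times. As in Lemma \ref{l:Z2}, we conclude that $\|Z_1(t)\|\le C(\eps t^{-1/2}+\eps^2)$. By \eqref{e:lb} and \eqref{e:kap}, this is \eqref{e:t2b}.
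\end{proof}

\section{Appendix}

\subsection{Computation of the normal form}\label{ss:nf}

\begin{proof}[Proof of Proposition \ref{p:nf}]
Write $X\equiv Y$ if $X-Y=R_x+Q$ with $R$ and $Q$ as in \eqref{e:RQT}. Abbreviate $\partial=k\partial_\xi$. Let $b=b(\theta;k)$ be smooth and periodic, and let $g$ be one of $v$, $q_x$, $r$, or one of their first two $x$-derivatives. By Lemma \ref{l:local}, $\theta_t+\omega(k)$ and $k_t$ are $\rmO(Z_1)$. Hence
\begin{equation}\label{e:rules}
bg_x\equiv-(\partial b)g,\qquad (bg)_t\equiv-\omega b_\xi g+bg_t .
\end{equation}
Similarly, $(\partial b)q^2=(bq^2)_x+\rmO(Z_1Z_2)\equiv0$. Thus a periodic coefficient of $q^2$ may be replaced by its mean.

By \eqref{e:res} and the definition of $r$,
\begin{align*}
v_t&=Dv_{xx}+f'(U)v-e_0r-e_1r_x-e_2r_{xx}+F_0q^2+F_1q_x+F_2q_{xx}+\rmO(Z_1Z_2),\\
q_{xt}&=-\omega'q_{xx}+dq_{xxx}+r_{xxx}+\rmO(Z_1Z_2).
\end{align*}
Put $A_i=\Uad\cdot e_i$. Since $A_0$ has mean one, there is a unique periodic $\beta$ with mean zero and
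\[
\partial^3\beta=1-A_0+\partial A_1-\partial^2A_2 .
\]
Apply \eqref{e:rules}. The terms that contain $v$ add up to $(L^*\Uad)\cdot v=0$, and we find
\begin{align*}
(\Uad\cdot v)_t&\equiv-(A_0-\partial A_1+\partial^2A_2)r+\big(\Uad\cdot F_1-\partial(\Uad\cdot F_2)\big)q_x+\langle\Uad,F_0\rangle q^2,\\
(\beta q_x)_t&\equiv-(\partial^3\beta)r+\big((k\omega'-\omega)\beta_\xi+d\,\partial^2\beta\big)q_x .
\end{align*}
When we add $\theta_t=-\omega(k)+d(k)q+r$, the terms with $r$ cancel:
\begin{equation}\label{e:pre}
\psi_t\equiv-\omega(k)+d(k)q+b_1q_x+b_0q^2,
\end{equation}
where
\[
b_0=\langle\Uad,F_0\rangle,\qquad b_1=\Uad\cdot F_1-\partial(\Uad\cdot F_2)+(k\omega'-\omega)\beta_\xi+d\,\partial^2\beta .
\]

We claim that $b_1$ does not depend on $\xi$. The computation above is an identity for any solution $u$ and any smooth function $\theta$. In it, $R$ vanishes where $q,v,r$ and their derivatives do, and $Q$ is at least quadratic in these quantities. Take $u=\cU[\theta^*]$ and $\theta=\theta^*+s\vartheta$ with $\vartheta\in C_c^\infty(\R^2)$. Differentiate the identity at $s=0$ and integrate over $(x,t)\in\R^2$. The only term that survives is
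\[
\iint b_1(\theta^*;k)\,\vartheta_{xxx}\rmd x\rmd t=0 .
\]
Hence $\partial_\xi^3b_1=0$, and the claim follows by periodicity.

Next we replace $k$ by $\kappa=k+\mu_x$, where $\mu=\psi-\theta$. We have
\[
\omega(\kappa)-\omega(k)=\omega'(k)\mu_x+\rmO(Z_2^2)\equiv0,\qquad d(\kappa)\kappa_x-d(k)q=\partial_x\int_k^\kappa d(s)\rmd s\equiv0 .
\]
Moreover, $b_1q_x+b_0q^2=(b_1q)_x+(b_0-b_1')q^2$. By Lemma \ref{l:local}, $b_1q=\rmO(Z_1)$ and $(b_1q)_x=\rmO(Z_2)$. Thus \eqref{e:pre} gives \eqref{e:nf} with the bounds \eqref{e:RQ}.

Under Hypothesis \ref{h:3}, $L$ commutes with the reflection $\xi\mapsto-\xi$. Then $U$ and $U_k$ are even, while $\Uad$ and $W$ are odd by their normalizations. Consequently $F_0$ and $F_1$ are even, and $F_2$ and $\beta$ are odd. It follows that $b_0=0$ and that $b_1$ is odd. Being constant in $\xi$, $b_1$ vanishes too. This proves \eqref{e:RQT}.
\end{proof}

\subsection{Spectral properties of the Bloch operators}

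The following facts are standard; compare \cite{DSSS,JNRZ,SW}.

\begin{lemma}\label{l:spec}
Equation \eqref{e:W} has a unique periodic solution. There are $\sigma_0,\gamma>0$ such that the following holds uniformly in $k\in K_2$. For $|\sigma|\le\sigma_0$, we have $\re\lambda(\sigma)\le-\gamma\sigma^2$, and there is an eigenfunction
\[
e(\sigma)=\sum_{i=0}^3(\rmi k\sigma)^ie_i+\rmO(\sigma^4)\quad\text{in }C^m,
\]
with $e_0=U_\xi$, $e_1=U_k$, $e_2=W$, and $e_3$ real, smooth and periodic. The spectral projection is $P(\sigma)=e(\sigma)\pi(\sigma)$, with uniformly bounded functionals $\pi(\sigma)$ on $L^2$. If we set $P(\sigma)=0$ for $|\sigma|>\sigma_0$, then
\[
\big\|\rme^{tB_k(\sigma)}(1-P(\sigma))\big\|_{L^2\to C^m}\le C\rme^{-\gamma t},\qquad t\ge1,\quad|\sigma|\le\tfrac12 .
\]
\end{lemma}

\begin{proof}
The operators $B_k(\sigma)$ are uniformly sectorial, have compact resolvent, and depend smoothly on $(k,\sigma)$. By Hypothesis \ref{h:2} and compactness, for small $\sigma_0$ their spectra lie in a half plane $\re\lambda\le-2\gamma$, except for $\lambda(\sigma)$ with $|\sigma|\le\sigma_0$. The semigroup bound follows from the usual contour integral \cite[Ch.~1]{He} and parabolic smoothing.

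Normalize the eigenfunction by $\langle\Uad,e(\sigma)\rangle=\langle\Uad,U_\xi+\rmi k\sigma U_k\rangle$. Expand $e$ and $\lambda$ in powers of $\rmi k\sigma$, with coefficients $e_i$ and $\lambda_i$. These are real, because
\[
B_k(\sigma)=L+\rmi k\sigma\,(2kD\partial_\xi+\omega/k)+(\rmi k\sigma)^2D .
\]
At first order, $Le_1+2kDU_{\xi\xi}+(\omega/k)U_\xi=\lambda_1U_\xi$. By \eqref{e:Uk}, $e_1=U_k$ and $\lambda_1=\omega/k-\omega'$. At second order we then get
\[
Le_2=\lambda_2U_\xi-\omega'U_k-DU_\xi-2kDU_{\xi k},\qquad\langle\Uad,e_2\rangle=0 .
\]
Hypothesis \ref{h:2}(iii) gives $\lambda_2=d(k)$, so this is \eqref{e:W}. It also gives the bound on $\re\lambda(\sigma)$, after decreasing $\sigma_0$ and $\gamma$.
\end{proof}

\subsection{Scalar parabolic estimates}

\begin{lemma}\label{l:pde}
Let $\Theta_0$ be Lipschitz with $\Theta_0'\in K$. Then \eqref{e:pde} has a unique continuous solution that is smooth for $t>0$ and satisfies $\Theta_x\in K$ and $\|\Theta_{xx}(t)\|\le Ct^{-1/2}$. If $\|\Theta_0''\|\le\eps$, then $\|\Theta_{xx}(t)\|\le C\zeta(t)$.
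\end{lemma}

\begin{proof}
Suppose first that $\Theta_0'$ is smooth with bounded derivatives. The uniformly parabolic equation $k_t=(d(k)k_x)_x$ for $k=\Theta_x$ then has a global smooth solution with bounded derivatives \cite[Ch.~V]{LSU}. It takes values in $K$ by the maximum principle.

We use Bernstein's method. Let $b(k)=1+(\max K)^2-k^2$ and $z=d(k)k_x/b(k)$. A direct computation gives
\[
z_t=d(k)z_{xx}+\tilde b\,z_x-\frac{2b(k)}{d(k)}z^3
\]
with a bounded coefficient $\tilde b$. Comparison with spatially constant solutions of $\dot z=-cz^3/2$, for small $c>0$, yields $\|z(t)\|\le(\|z(0)\|^{-2}+ct)^{-1/2}$. This gives both bounds.

General data are obtained by mollification and interior regularity. Two solutions differ by $\rmO(\sqrt t)$, and their difference solves an equation $\phi_t=(a\phi_x)_x$. Uniqueness follows from the maximum principle.
\end{proof}

\begin{lemma}\label{l:S}
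Let $a(x,t)$, $t\ge1$, be smooth with bounded derivatives and values in $d(K_2)$, and suppose $\|a_x(t)\|\le At^{-1/2}$. The solution operator $S(t,s)$ of $y_t=(ay_x)_x$ is a contraction in $L^\infty$. For $1\le s<t$ and smooth $F$ with bounded derivatives,
\[
\|\partial_xS(t,s)F\|+\|S(t,s)F_x\|\le\frac{C_A\|F\|}{\sqrt{t-s}},\qquad \|\partial_xS(t,s)F_x\|\le\frac{C_A\|F\|}{t-s}.
\]
\end{lemma}

\begin{proof}
For $\iota\in\{0,1\}$, let $y$ solve $y_t=(ay_x)_x-\iota a_xy_x$ with $y(s)=F$. Then $y_x=\partial_xS(t,s)F$ if $\iota=0$, and $y_x=S(t,s)F_x$ if $\iota=1$. In both cases $\|y\|\le\|F\|$ by the maximum principle.

Freeze $a$ at a point $x_0$, as in Lemma \ref{l:duh}, and use Duhamel's formula on $[t-\tau,t]$ with $\tau=\eta(t-s)$ and $\eta\le\frac12$. This gives
\[
\|y_x(t)\|\le C\tau^{-1/2}\|F\|+CA\sqrt\eta\sup_{[t-\tau,t]}\|y_x\| .
\]
Multiply by $\sqrt{t-s}$, take the supremum in $t$ over a bounded interval, and choose $\eta$ small to absorb the last term. This proves the first estimate. The second follows by splitting $S(t,s)$ at the time $(t+s)/2$.
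\end{proof}

\end{document}
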